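\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Approximation by projections of cubic lattices]{Optimal approximation of lattices by projections of cubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a Euclidean lattice of rank $n\ge 2$. Sloane, Vaishampayan and Costa proved that $\Lambda$ is, up to similarity, a limit of projections of $\z^{n+1}$ along integer vectors $v$, with error $O(\lVert v\rVert^{-1/n})$. Campello and Strapasson obtained the error $O(\lVert v\rVert^{-2/n})$ for certain integral lattices. We prove that the latter rate is attained by every integral lattice and can be improved for none of them, and that the optimal exponent for almost every lattice is $2(n+1)/((n-1)(n+2))$. We also find the least $N$ such that every integral lattice of rank $n$ is similar to a projection of $\z^N$, and the best exponent valid for all lattices whenever $N\ge n+3$.
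\end{abstract}

\maketitle

\section{Introduction}

In $2011$, Sloane, Vaishampayan and Costa \cite{SVC} showed by an explicit construction that every Euclidean lattice of rank $n$ can be approximated, up to similarity, by orthogonal projections of $\z^{n+1}$ along primitive integer vectors $v$. Their motivation came from analog coding, where one wants a dense projection and a short vector $v$. This leads to the problem of finding the best possible error in terms of the length of $v$.

Let $N>n\ge 2$ and let $W$ be an $n$-dimensional rational subspace of $\rr^N$. We call $L_W=W\cap \z^N$ a \emph{section} of $\z^N$, and we call its covolume $H(W)$ the \emph{height} of $W$. The orthogonal projection of $\z^N$ to $W$ is the dual lattice $L_W^\#$. If $W=v^\perp$ for a primitive $v\in\z^{n+1}$, then $H(W)=\lVert v\rVert$. For Euclidean lattices $\Lambda$, $\Lambda'$ of rank $n$, put
\[
 \delta(\Lambda,\Lambda')=\min_f\ \log\left(\lVert f\rVert\,\lVert f^{-1}\rVert\right),
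\]
where $f$ runs over the linear isomorphisms taking $\Lambda$ onto $\Lambda'$. This is a metric on the space $\mathcal S$ of similarity classes. We write $m$ for the invariant probability measure on $\mathcal S$. Let $\mu_N(\Lambda)$ be the supremum of all $\mu$ such that
\[
 \delta(\Lambda,L_W^\#)\le H(W)^{-\mu}
\]
for infinitely many $W\subset\rr^N$. A lattice is called \emph{rational} if it is similar to an integral lattice. Duality preserves $\delta$, $m$ and rationality, so in all proofs we work with sections instead of projections.

The shapes of the sections are equidistributed in $\mathcal S$ by a theorem of Schmidt \cite{Sc}. The construction of \cite{SVC} gives $\mu_{n+1}(\Lambda)\ge 1/n$ for every $\Lambda$, and it was extended to other ambient lattices and codimensions in \cite{CSC}. Campello and Strapasson \cite{CS} gave a sufficient condition for an integral lattice to be approximable with error $O(\lVert v\rVert^{-2/n})$ and verified it for several classical families. This leaves the question of whether that rate holds for every integral lattice.

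Their sections have bases depending linearly on a parameter, chosen so that the first order error cancels. The leading term of such a family embeds a scaling of the dual of the target into $\q^{n+1}$, and often no such embedding exists. For example, $\ang{1,7}$ is isotropic over $\q_2$, whereas a sum of three squares is not. Nevertheless, if $z^2-7y^2=1$, then $(y,1,0)$ and $(0,1,z)$ span a section of $\z^3$ with Gram matrix
\[
 y^2\begin{pmatrix}1&0\\0&7\end{pmatrix}+\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
We construct a Pell family of this kind for every integral lattice. The main difficulty is to make it primitive at every prime.

To state the results, put
\[
 \mu_0=\frac{2(n+1)}{(n-1)(n+2)},\qquad
 N(n)=\begin{cases}2n&\text{if $4\mid n$,}\\ 2n+1&\text{otherwise.}\end{cases}
\]
For projections along one vector, Theorems \ref{thm:rational} and \ref{thm:generic} give
\[
 \mu_{n+1}(\Lambda)=\begin{cases}2/n&\text{for every rational $\Lambda$,}\\ \mu_0&\text{for almost every $\Lambda$,}\end{cases}
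\]
and in the first case the rate $O(\lVert v\rVert^{-2/n})$ itself is attained. By Theorem \ref{thm:exact}, $N(n)$ is the least $N$ such that every rational lattice of rank $n$ is similar to a projection of $\z^N$. The exponent valid for all lattices jumps at this dimension: by Theorem \ref{thm:uniform},
\[
 \min_\Lambda\mu_N(\Lambda)=\begin{cases}2/n&\text{if $n+3\le N<N(n)$,}\\ \mu_0&\text{if $N\ge N(n)$.}\end{cases}
\]
We do not determine this minimum for $N=n+1$ and $N=n+2$, where it lies between $1/n$ and $2/n$.

We write $B$ for the bilinear form of any quadratic space and $Q(x)=B(x,x)$. Scaling by $c$ is denoted by $L^c$, and $I_N$ is the sum of $N$ squares. The lattices $\bbH$ and $\bbA$ have Gram matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and $\bbH$ also denotes the hyperbolic plane. We write $a\sim b$ if $a/b$ is a square. For a space $E$ of dimension $2k$ we put $d(E)=(-1)^k\det E$; over $\q_p$, scaling $E$ by $c$ multiplies its Hasse invariant by $(c,d(E))_p$. Finally, $s=n(n+1)/2$, so that $\mu_0=2s/(n(s-1))$. Our reference for quadratic forms is \cite{OM}.

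\section{Obstructions to approximation}

This section contains the upper bounds for the exponents and the lower bound for the dimension in which all rational lattices occur.

\begin{lem}\label{lem:liouville}
Let $L$ be a positive definite $\z$-lattice of rank $n$ and scale $\z$.

\noindent\textup{(a)} If $L_W$ is not similar to $L$, then $\delta(L,L_W)\gg_L H(W)^{-2/n}$.

\noindent\textup{(b)} Suppose that $L_W\cong L^c$. If $N<2n$, then $c=1$, so there are only finitely many such $W$. If $N=2n$ and $n$ is odd, then $c$ is a sum of two squares.
\end{lem}

\begin{proof}
(a) Let $G$ be a Gram matrix of $L$. We may assume that $\delta=\delta(L,L_W)\le1$. Then $L_W$ has a Gram matrix $T=\lambda G+O(\lambda\delta)$ with $\lambda\asymp H(W)^{2/n}$. The integer matrix $G_{11}T-T_{11}G$ is nonzero and has size $O(\lambda\delta)$.

(b) The number $c$ is a positive integer. If a prime $p$ divides $c$, then $L_W/pL_W$ is an $n$-dimensional totally isotropic subspace of $\mathbb F_p^N$. Hence $N\ge 2n$, and if $N=2n$ with $n$ odd, then $p\not\equiv3\pmod 4$.
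\end{proof}

We use the following form of Hensel's lemma, due to Oh and Yoon \cite[Corollary 2.4]{OY}: if two symmetric matrices over $\z_2$, possibly degenerate, are congruent modulo $8$ and one of them is primitively represented by $I_N$, then so is the other. As in their paper, it produces totally isotropic subspaces.

\begin{prop}\label{prop:lower}
If $N<N(n)$, then some integral lattice of rank $n$ is not similar to any section of $\z^N$.
\end{prop}

\begin{proof}
We may assume that $N=N(n)-1$. Let $L=\ang{u,8,\dots,8}$, where $u=3$ if $n\equiv1\pmod4$ and $u=1$ otherwise. If $L^c$ is a section, then $\ang{cu,0,\dots,0}$ is primitively represented by $I_N$ over $\z_2$. Hence $\q_2I_N$ contains $\bbH^{n-1}\perp\ang{cu}$.

If $4\mid n$, then $N=2n-1$ and $c=u=1$, and the determinants disagree. If $n\equiv2\pmod4$, then comparing determinants shows that $\q_2I_{2n}$ is hyperbolic, which is false as $2n\equiv4\pmod 8$. If $n$ is odd, then $\q_2I_{2n}\cong\bbH^{n-1}\perp\ang{\eta,\eta}$, where $\eta=\pm1$ and $\eta\equiv n\pmod4$. By Lemma \ref{lem:liouville}(b), $\eta u$ is a sum of two squares in $\q_2$. This is impossible since $\eta u\equiv3\pmod4$.
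\end{proof}

\begin{lem}\label{lem:bc}
For almost every $\Lambda$ and every $N$, we have $\mu_N(\Lambda)\le\mu_0$.
\end{lem}

\begin{proof}
A compact subset of $\mathcal S$ contains the classes of $O(\lambda^s)$ integral lattices of determinant at most $\lambda^n$, and each lattice arises from finitely many $W$. A ball of radius $\lambda^{-n\mu/2}$ has measure $O(\lambda^{-n\mu(s-1)/2})$. For $\mu>\mu_0$, sum over $\lambda=2^k$ and apply the Borel--Cantelli lemma.
\end{proof}

\section{Primitive maps over $\z_p$}

Here we solve the local problem behind the Pell families. Let $R$ be $\z$ or $\z_p$, with quotient field $F$. Let $L$ be an $R$-lattice on a nondegenerate space $V$ of dimension $n$. Let $M=I_{n+1}$ over $R$ and $U=FM$. A linear map $P:V\to U$ is \emph{primitive} if it maps $L$ isomorphically onto a direct summand of $M$.

Fix $c\in F^\times$ and anisotropic vectors $r\in V$ and $w\in U$, and put $V'=r^\perp$. A linear map $\tau:V\to w^\perp$ is \emph{admissible} if
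\begin{equation}\label{eq:adm}
 Q(\tau x)=cQ(x)-\rho B(r,x)^2\qquad(x\in V)
\end{equation}
for some $\rho\in F$. Equivalently, $\tau$ is an isometry on $(V')^c$ and $\tau r\perp\tau V'$. Let $\cT(\tau)$ be the vector space of all linear maps $P:V\to U$ such that
\begin{equation}\label{eq:T}
 B(\tau x,Px)=\alpha Q(x)+\beta B(r,x)^2,\qquad B(w,Px)=\gamma B(r,x)\qquad(x\in V)
\end{equation}
for some $\alpha,\beta,\gamma\in F$. Equivalently, $B(\tau x,Px)$ is a constant multiple of $Q(x)$ on $V'$, and
\begin{equation}\label{eq:T'}
 B(w,Px)=0,\qquad B(\tau x,Pr)+B(\tau r,Px)=0\qquad(x\in V').
\end{equation}
The first condition in \eqref{eq:T} is the cancellation condition of \cite{CS}, weakened by a term of rank one. An admissible $\tau$ is called \emph{effective} if $\cT(\tau)$ contains a primitive map. For the rest of this section, $R=\z_p$.

\begin{lem}\label{lem:criterion}
Let $w\in M$ with $Q(w)\in\z_p^\times$. Suppose that $r\in L^\#$ and $v\in L$ satisfy $B(r,v)=1$.

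\noindent\textup{(a)} If $v\in\q_pr$, then every isometric embedding $(V')^c\to w^\perp$ extends to an effective map.

\noindent\textup{(b)} If $v$ and $r$ span a nondegenerate plane $E$ and $\bbH\perp(E^\perp)^c\cong w^\perp$, then there is an effective map.
\end{lem}

\begin{proof}
In (a), extend the embedding to an admissible bijection $\tau_0:V\to w^\perp$. Let $h_k$ be the map which multiplies $v$ by $p^k$ and fixes $V'$.

In (b), consider $Q'(x)=Q(x)-Q(v)B(r,x)^2$. For this form, $v$ is isotropic and its product with $r$ is $1-Q(v)Q(r)\ne0$. Thus $E$ becomes hyperbolic, and $(V,Q')\cong\bbH\perp E^\perp$. Let $\tau_0:(V,cQ')\to w^\perp$ be an isometry. Let $h_k$ be the isometry of $Q'$ which fixes $E^\perp$, multiplies $v$ by $p^k$, and multiplies the other isotropic line of $E$ by $p^{-k}$.

In both cases, $\tau=\tau_0h_k$ is an admissible bijection, and $p^kh_k^{-1}$ tends to a projection onto $\q_pv$ as $k\to\infty$. Put $M'=M\cap w^\perp$ and $\Gamma=\tau^{-1}M'$. For large $k$, there is therefore $d_n\in\q_p^\times$ such that $d_n\Gamma\subseteq L$ and $B(r,d_n\Gamma)=\z_p$. Choose $\ell_n\in d_n\Gamma$ with $B(r,\ell_n)=1$. Then
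\[
 L=(L\cap V')\oplus\z_p\ell_n,\qquad d_n\Gamma=(d_n\Gamma\cap V')\oplus\z_p\ell_n.
\]
By the elementary divisor theorem, there are bases $\ell_1,\dots,\ell_n$ of $L$ and $f_1,\dots,f_n$ of $M'$ such that
\[
 \ell_1,\dots,\ell_{n-1}\in V',\qquad \tau\ell_i=d_if_i,\qquad d_{i+1}/d_i\in\z_p.
\]
Let $f_1^*,\dots,f_n^*$ be the dual basis of the unimodular lattice $M'$, and put $f_{n+1}^*=w$. These vectors form a basis of $M$. Define
\[
 P\ell_1=f_2^*,\qquad P\ell_j=f_{j+1}^*-\frac{d_j}{d_{j-1}}f_{j-1}^*\quad(2\le j\le n).
\]
Then $B(\tau\ell_{j+1},P\ell_j)=d_{j+1}=-B(\tau\ell_j,P\ell_{j+1})$, and all other $B(\tau\ell_i,P\ell_j)$ vanish. Since also $PV'\perp w$, we have $P\in\cT(\tau)$. The coefficients of $f_2^*,\dots,f_{n+1}^*$ form a unitriangular matrix, so $P$ is primitive.
\end{proof}

We call the pair $(r,c)$ \emph{good} if there is a unit $b$ with the following properties: $U$ represents $(V')^c\perp\ang b$, and for every $w\in M$ with $Q(w)\in b(\z_p^\times)^2$ there is an effective map. By Lemma \ref{lem:criterion} and Witt's theorem, each of the following conditions implies that $(r,c)$ is good.
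\begin{enumerate}
\item[(A)] $\z_pr$ is an orthogonal summand of $L$, and $U$ represents $(V')^c\perp\ang b$ for a unit $b$.
\item[(B)] $r\in L^\#$ and $v\in L$ satisfy $B(r,v)=1$ and span a nondegenerate plane $E$, and $U\cong\bbH\perp(E^\perp)^c\perp\ang b$ for a unit $b$.
\end{enumerate}
The representation in (A) exists whenever $D=\det (V')^c$ has odd order, since the spaces $(V')^c\perp\ang{b,bD}$ then take both Hasse invariants as $b$ runs over the units.

Goodness depends only on the square class of $c$ and on the $O(L)$-orbit of the line $\q_pr$. This orbit is open. Indeed, a vector $r'$ near $r$ can be rescaled so that $Q(r')=Q(r)$, and then the product of the reflections in $r+r'$ and $r'$ is near the identity and takes $r$ to $r'$.

\begin{lem}\label{lem:odd}
Let $p$ be odd and let $L$ have scale $\z_p$. If $c$ is a unit or $L$ is unimodular, then $(r,c)$ is good for some $r$. If both hold, then $(r,c)$ is good for every anisotropic $r$.
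\end{lem}

\begin{proof}
A space of dimension at most $n$ which carries a unimodular lattice embeds in $U$, and its complement also carries one. Suppose first that $c$ is a unit, and take an orthogonal basis of $L$. If all its norms have even order, then (A) holds for any basis vector $r$. Otherwise both parities occur, and we choose the basis vector $r$ so that $\det V'$ has odd order.

Suppose that $L$ is unimodular. We may assume that $\ord c$ is odd. If $n$ is even, then $\det(V')^c$ has odd order for any $r\in L$ of unit norm. If $n$ is odd, we choose such an $r$ with $V'$ hyperbolic. In both cases (A) holds.

For the last assertion, take $r$ primitive in $L$. If $Q(r)$ is a unit, then (A) holds. Otherwise, any $v\in L$ with $B(r,v)=1$ spans with $r$ a unimodular sublattice, and (B) holds.
\end{proof}

\begin{lem}\label{lem:two}
If $p=2$, then every $L$ admits a good pair $(r,c)$.
\end{lem}

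\begin{proof}
Since $c$ is at our disposal, we may rescale $L$ freely.

Let $n=2$. Take any anisotropic $r$, take $b=1$, and choose $c$ with $(V')^c\cong\ang1$. Given $w$, let $\tau$ be admissible with $\tau r=0$. Let $\ell_1,\ell_2$ be a basis of $L$ with $\ell_1\in V'$. Send $\ell_1$ to a primitive vector of $M$ orthogonal to $w$ and $\tau\ell_1$, and send $\ell_2$ to $w$. This is a primitive element of $\cT(\tau)$.

Let $n\ge3$, and suppose that $\z_2e$ is an orthogonal summand of $L$. Then (A) holds with $r=e$ in the following cases. If $n$ is even, choose $c$ so that $\det(e^\perp)^c$ has odd order. If $n$ is odd and $d(e^\perp)\not\sim1$, take $b=1$ and adjust the Hasse invariant by means of $c$. If $n\equiv1\pmod4$ and $d(e^\perp)\sim1$, then $U\cong e^\perp\perp\ang{b,b}$ for $b=1$ or $b=-1$. Finally, (A) holds if $U\cong e^\perp\perp\bbH$.

Write $L$ as an orthogonal sum of lattices of rank one and of \emph{even planes}, that is, scalings of $\bbH$ and $\bbA$. By the above, only two situations remain.
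\begin{enumerate}
\item[(I)] $n$ is even and $L$ is a sum of even planes.
\item[(II)] $n\equiv3\pmod4$, and every orthogonal summand $\z_2e$ satisfies $d(e^\perp)\sim1$ and $e^\perp\perp\bbH\not\cong U$. In particular, $Q(e)\sim a$, where $a=-\det V$.
\end{enumerate}

Let $n=3$. Since $a^3\not\sim-a$ and $d(\bbA)\sim5$, we may assume that $L=\z_2e\perp\bbH$. Let $x,y$ be the standard basis of $\bbH$, and put $r=x+\epsilon y$ and $e'=x-\epsilon y$ for a unit $\epsilon$. Then $e,e',x$ is a basis of $L$, the vectors $e,e'$ span $V'$, and $r=2x-e'$. Take $b=1$ and $c=Q(e)$, and choose $\epsilon$ so that $cQ(e')\sim1$ or $2$. Given $w$, quaternion multiplication by $w$ shows that $M\cap w^\perp$ has an orthonormal basis $f_0,f_1,f_2$. Put $(f,f')=(f_1,f_2)$ in the first case and $(f,f')=(f_1+f_2,f_1-f_2)$ in the second. Choose $d_0,d$ so that $\tau e=d_0f_0$, $\tau e'=df$ is an isometry on $(V')^c$. If $d/d_0\in2\z_2$, put
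\[
 \tau r=0,\qquad Pe=f_1,\qquad Pe'=f'-\frac d{d_0}f_0,\qquad Px=w-\frac d{2d_0}f_0.
\]
Otherwise $d_0/d\in\z_2$, and we put
\[
 Pe=f'-\frac{d_0}df_1,\qquad Pe'=f_0,\qquad Px=w,\qquad \tau r=\frac{d_0}{B(f',Pe)}f',
\]
choosing the sign of $d$ so that $B(f',Pe)\ne0$. In both cases $P$ is primitive, $PV'\perp w$, and $B(\tau\xi,P\xi)=0$ for all $\xi\in V$.

Now let $n\ge4$. We verify (B). In (I), it suffices to find $v,r$ such that $d(E^\perp)$ is the class of a nonsquare unit: we take $b\sim-\det E^\perp$ and adjust the Hasse invariant by means of $c$.

In (II), it suffices to find $v,r$ such that $E$ does not represent $a$. Indeed, let $c=-\det E^\perp$ and let $\z_2e$ be an orthogonal summand of $L$. If $E^\perp\perp\ang c\cong e^\perp$, then adding $E\perp\ang a$ and cancelling $V$ gives $E\cong\ang{a,c}$. Thus these two spaces are not isometric. Both have $d\sim1$, so their classes are unchanged by scaling. Hence $\bbH\perp(E^\perp)^c\perp\ang1$ has determinant $1$ and is not isometric to $e^\perp\perp\bbH$, and so it is isometric to $U$.

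Note that $\det E=Q(v)Q(r)-1$, and that $\bbH$ and $\bbA$ represent every element of order one. There are three cases.

\emph{Case 1. Two even planes $L_1,L_2$ have different scales.} We may assume that $L_2$ is unimodular and that the scale of $L_1$ has negative order. Then $L_1$ represents all elements of order $0$, or all elements of order $-1$. For $\epsilon=\pm1$, choose $r,v_2\in L_2$ with $Q(r)=2\epsilon$ and $B(r,v_2)=1$. Since $Q(v_2)\in2\z_2$, there is $v_1\in L_1$ such that $v=v_1+v_2$ satisfies $Q(v)Q(r)=2$ or $5$. Then $E\cong\ang{2\epsilon,2\epsilon}$. In (I), we get $d(E^\perp)\sim-1$ or $-5$. In (II), one of the two planes $\ang{2\epsilon,2\epsilon}$ does not represent $a$.

\emph{Case 2. There are at least two even planes, all of the same scale.} We may assume that they are unimodular. Since $\bbH\perp\bbH\cong\bbA\perp\bbA$, each of $\bbH$ and $\bbA$ is an orthogonal summand of $L$, and either may be used to span $E$. In (I), one of the two choices gives $d(E^\perp)\sim5$. In (II), we take $\bbA$ if $\ord a$ is even.

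Suppose that $\ord a$ is odd. Then $L$ or $L^\#$ contains a vector $e_1$ which is orthogonal to the even planes and has norm $a'\sim a$ of order $-1$. The two cases are symmetric under the exchange of $v$ and $r$, so let $e_1\in L$. In a summand $\bbH$, choose $r$ with $Q(r)=-1/(5a')$ and an isotropic $v_2$ with $B(r,v_2)=1$. In an even plane orthogonal to it, choose $v_1$ with $Q(v_1)=4a'$. Then $v=e_1+v_1+v_2$ gives $E\cong\ang{5a,-10a}$. This plane does not represent $a$, because $(2,5)_2=-1$.

\emph{Case 3. There is at most one even plane.} Then we are in (II) and $n\ge7$. So there are orthogonal summands $\z_2e_1,\dots,\z_2e_5$ with $Q(e_i)=4^{k_i}a$ and $k_1\le\dots\le k_5$. If $k_{i+1}-k_i\le1$, then $e_i+2e_{i+1}$ or $e_i+e_{i+1}$ spans an orthogonal summand of norm $5Q(e_i)$, contrary to (II). Hence $k_{i+1}-k_i\ge2$. Put $e_i^*=e_i/Q(e_i)$ and
\[
 v=2^{k_2-k_1}e_1+e_2+e_3,\qquad r=e_3^*+e_4^*+2^{k_5-k_4+1}e_5^*.
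\]
Then $B(r,v)=1$, $Q(v)\sim2a$, $Q(r)\sim5a$, and $\ord Q(v)Q(r)\le-7$. Hence $E\cong\ang{2a,5a}$, which again does not represent $a$.
\end{proof}

\section{Approximation of rational lattices}

We now show that every rational lattice is approximated at the rate $H(W)^{-2/n}$. Let $L$ be a positive definite $\z$-lattice of rank $n$ and scale $\z$. We keep the notation of the previous section, with $R=\z$.

\begin{lem}\label{lem:global}
There are $r$, $w$, $c>0$ and an admissible map $\tau$ over $\q$ such that $\tau$ is effective over every $\z_p$, and $\rho Q(w)$ is positive and not a square.
\end{lem}

\begin{proof}
Choose $c>0$ in the $2$-adic square class given by Lemma \ref{lem:two}, so that $c$ is a unit at the odd primes dividing $\det L$. By Lemmas \ref{lem:odd} and \ref{lem:two} and weak approximation, there is $r\in V$ such that $(r,c)$ is good at every prime. Let $S\ni2$ be a finite set of primes outside which $c$ and $Q(r)$ are units, $r\in L_p$, and $L_p$ is unimodular.

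For $p\in S$, let $b_p$ be a unit as in the definition of goodness. By Dirichlet's theorem, there is a prime $q\notin S$ with $q\sim b_p$ in $\q_p$ for all $p\in S$. With $D=\det(V')^c$, we have
\[
 (V')^c\perp\ang{q,qD}\cong U
\]
at every place other than $q$. By Hilbert reciprocity it holds at $q$, and hence over $\q$. In particular, $q$ is a sum of $n+1$ rational squares. By the three and four square theorems, there is $w\in M$ with $Q(w)=q$.

Fix an isometric embedding $\sigma:(V')^c\to w^\perp$ and a nonzero $w'\in w^\perp$ orthogonal to $\sigma V'$. By Witt's theorem, the admissible maps over $\q$ or $\q_p$ are the maps
\[
 \tau_{g,t}:\quad x\mapsto g\sigma x\ \ (x\in V'),\qquad r\mapsto t\,gw',
\]
where $g\in SO(w^\perp)$ and $t$ is a scalar. Over $\q_p$, effectiveness is an open condition on $(g,t)$. Indeed, $\cT(\tau_{g,t})=g\cT(\tau_{1,t})$, and by \eqref{eq:T'} a small change of $t$ is compensated by a small change of $Pr$.

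Suppose that $p\notin S$ and
\begin{equation}\label{eq:int}
 g\sigma(L_p\cap V'_p)\subseteq M_p.
\end{equation}
Then $\tau_{g,t}$ is effective at $p$ for every $t$. To see this, let $P=g\sigma$ on $V'$ and $Pr=w$. This map lies in $\cT(\tau_{g,t})$. It is primitive, since the left side of \eqref{eq:int} is unimodular and $w$ is primitive in its orthogonal complement. The lattice $M_q\cap w^\perp$ has determinant of order one, so it is maximal. By the uniqueness of maximal lattices \cite[91:2]{OM}, the open condition \eqref{eq:int} can therefore be satisfied at $q$.

By weak approximation for rotations \cite[101:7]{OM}, there is a rational $g$ such that \eqref{eq:int} holds at $q$ and, for every $p\in S$, the map $\tau_{g,t}$ is effective for some $t\in\q_p$. Condition \eqref{eq:int} fails for only finitely many $p\notin S\cup\{q\}$. At each of these, $\tau_{g,t}$ is effective for some $t\in\q_p$ by Lemma \ref{lem:criterion}(a). Thus effectiveness at all primes imposes nonempty open conditions on $t$ at finitely many primes only.

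Finally, $\rho Q(r)^2=cQ(r)-t^2Q(w')$. The positive number $qcQ(r)$ is not a square, so it is a nonsquare in $\q_{p_0}$ for some prime $p_0$ at which $t$ is unrestricted. Choose $t\in\q$ satisfying the above conditions and sufficiently close to $0$ in $\rr$ and in $\q_{p_0}$.
\end{proof}

Fix such a $\tau$. Put $\cT=\cT(\tau)$, and let $Z\subset\cT\otimes\cc$ be the cone of maps of rank less than $n$.

\begin{lem}\label{lem:dense}
The cone $Z$ has codimension at least two, and the primitive elements of $\cT$ are Zariski dense.
\end{lem}

\begin{proof}
Over $\cc$, choose a basis $x_1,\dots,x_{n-1}$ of $V'$ and an orthonormal basis $u_1,\dots,u_{n+1}$ of $U$ such that $\tau x_i=u_i$ for $i<n$ and $w\in\cc u_{n+1}$. Put $x_n=r$ and $u_0=0$, and write $\tau r=tu_n$. Define
\[
 P_1x_i=u_i\ \ (i\le n),\qquad P_2x_i=u_{i+1}-u_{i-1}\ \ (i<n),\qquad P_2x_n=u_{n+1}-tu_{n-1}.
\]
Both maps lie in $\cT\otimes\cc$. The map $P_1$ has rank $n$, and the last $n$ rows of $yP_1+zP_2$ have determinant $z^n$. So a plane meets $Z$ only at the origin, which proves the first assertion.

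Let $Y$ be a proper Zariski closed subset of $\cT\otimes\cc$. Fix an integral $P'\in\cT$ of rank $n$. Let $S$ consist of the primes $p\le n$ and the primes at which $P'$ is not primitive. As $\tau$ is effective at every prime and $Z+\cc P'$ is not Zariski dense, there is an integral $P\in\cT$ which is primitive at all $p\in S$ and lies outside $Y\cup(Z+\cc P')$.

The maximal minors of $P+kP'$ are polynomials in $k$ without a common complex zero. So the greatest common divisor of their values at any integer divides a fixed integer $D\ne0$. For $p\notin S$, one of the minors has degree $n<p$ modulo $p$, so it is nonzero modulo $p$ for some $k$. For $p\in S$, we take $k\equiv0\pmod p$. Applying the Chinese remainder theorem to the primes dividing $D$, we obtain infinitely many $k$ with $P+kP'$ primitive. Only finitely many of these maps lie in $Y$.
\end{proof}

\begin{thm}\label{thm:rational}
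Let $\Lambda$ be a rational lattice of rank $n\ge2$, and let $N>n$. Then there are infinitely many $W\subset\rr^N$ with
\[
 \delta(\Lambda,L_W^\#)\ll_\Lambda H(W)^{-2/n}.
\]
If $N<2n$, then the reverse inequality holds for all but finitely many $W$, and $\mu_N(\Lambda)=2/n$.
\end{thm}

\begin{proof}
The second assertion follows from the first and Lemma \ref{lem:liouville}. For the first, we may assume that $N=n+1$ and that $L$ is similar to $\Lambda^\#$. Put $q=Q(w)$ and $\nu x=B(r,x)w$, so that $\tau,\nu\in\cT$. Let $P\in\cT$, with $\alpha,\beta,\gamma$ as in \eqref{eq:T}, and let $X=P+y\tau+z\nu$. By \eqref{eq:adm} and \eqref{eq:T},
\begin{equation}\label{eq:gram}
 Q(Xx)=Q(Px)+(cy^2+2\alpha y)Q(x)\qquad(x\in V)
\end{equation}
whenever $(y,z)$ lies on the conic
\begin{equation}\label{eq:pell}
 qz^2-\rho y^2+2\beta y+2\gamma z=0.
\end{equation}

Put $\Phi(P)=\gamma^2/q-\beta^2/\rho$. The left side of \eqref{eq:pell} equals $\Phi(X)-\Phi(P)$. So these conics are the fibers of the surjective morphism
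\[
 \cT\otimes\cc\longrightarrow\bigl(\cT\otimes\cc/(\cc\tau+\cc\nu)\bigr)\times\cc,\qquad P\longmapsto(\overline P,\Phi(P)).
\]
The target has dimension $\dim\cT-1$, so the image of $Z$ is not dense. By Lemma \ref{lem:dense}, there is a primitive $P$ with $\Phi(P)\ne0$ whose conic does not meet $Z$. By the Nullstellensatz, there is an integer $D\ne0$ divisible by the greatest common divisor of the maximal minors of $X$, for every integer solution $(y,z)$ of \eqref{eq:pell} for which $X$ is integral.

Since $q\rho$ is a positive nonsquare, the form $qz^2-\rho y^2$ has an integral automorph of infinite order. Apply its powers, centered at the center of the conic, to the solution $(0,0)$. This gives infinitely many integer solutions of \eqref{eq:pell} which are divisible by any prescribed integer. Hence there are infinitely many solutions for which $X$ is integral and $X\equiv P\pmod D$. All these $X$ are primitive, and $|y|\to\infty$ along them. By \eqref{eq:gram}, the section $XL$ has height $\asymp|y|^n$ and satisfies $\delta(L,XL)\ll y^{-2}$.
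\end{proof}

\section{Approximation of almost all lattices}

Next we show that the bound in Lemma \ref{lem:bc} is attained already for $N=n+1$. We first prove that the sections of $\z^{n+1}$ do not cluster, and then spread them out with a Hecke operator. The use of spectral gaps for approximation exponents goes back to work such as \cite{GGN,Sa}.

Two known results are needed. Let $T_p$ be the operator on measures on $\mathcal S$ which replaces a lattice by the average of its sublattices of index $p$. By \cite{COU}, there is $\eta>0$ such that
\begin{equation}\label{eq:gap}
 \lVert T_pf-1\rVert_2\ll p^{-\eta}\lVert f\rVert_2
\end{equation}
for every probability density $f\in L^2(\mathcal S,m)$.

For an odd prime $p$, an isotropic line in $\mathbb F_p^{n+1}$ has a generator $y\in\z^{n+1}$ with $p^2\mid Q(y)$. The corresponding Kneser neighbor is
\[
 M_y=\{x\in\z^{n+1}:p\mid B(x,y)\}+\z\,\frac yp.
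\]
By Chenevier's theorem \cite{Ch}, the $p$-neighbors of a definite lattice of rank at least three, whose genus is a single spinor genus, are equidistributed in the genus according to mass as $p\to\infty$. Hence, for large $p$, the set $Y_p$ of isotropic lines with $M_y\cong I_{n+1}$ has $\gg p^{n-1}$ elements.

Let $X$ be a primitive $(n+1)\times n$ integer matrix, and let $\xi$ be a nonzero linear form on $\mathbb F_p^n$, taken up to scalars. Put $L(X,\xi)=\{Xz:z\in\z^n,\ \xi(z)=0\}$. We call $(X,\xi)$ \emph{suitable} if $p\nmid\det X^tX$ and $\xi=B(y,X\,\cdot\,)$ for some line $y\in Y_p$ outside the column space of $X$ modulo $p$. This condition depends only on $X$ modulo $p$.

\begin{lem}\label{lem:suitable}
If $(X,\xi)$ is suitable, then $L(X,\xi)$ is isometric to a section of $\z^{n+1}$. There is $\kappa_1>0$ such that, for large $p$ and any $\xi$, the pair is suitable for a proportion at least $\kappa_1$ of the matrices modulo $p$.
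\end{lem}

\begin{proof}
Let $v$ be a primitive vector orthogonal to the columns of $X$. Then $p\nmid B(y,v)$, so every vector of $M_y\cap v^\perp$ lies in $\z^{n+1}$. Hence $M_y\cap v^\perp=L(X,\xi)$, and the first assertion follows.

All but a proportion $O(1/p)$ of the matrices satisfy $p\nmid\det X^tX$. For these, the column space contains $O(p^{n-2})$ isotropic lines, and the map $y\mapsto\xi$ is at most two-to-one. Thus a proportion $\gg1$ of all pairs is suitable. The group $GL_n(\mathbb F_p)$ preserves suitability and is transitive on the forms $\xi$, so the proportion is the same for each $\xi$.
\end{proof}

Fix $0<\epsilon<1/4$. For large $\lambda$, let $p$ be a prime between $\lambda^\epsilon$ and $2\lambda^\epsilon$.

\begin{lem}\label{lem:sieve}
Let $\Omega$ be a cube in the space of real $(n+1)\times n$ matrices, with edges parallel to the axes. For large $\lambda$, in each residue class modulo $p$ of rank $n$, a proportion at least $3^{-n}$ of the integer matrices in $\sqrt\lambda\,\Omega$ is primitive.
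\end{lem}

\begin{proof}
Choose the columns at random, one at a time. Each entry runs over a progression of difference $p$ and length at least $J\gg\lambda^{1/4}$. Suppose that the first $k\le n-1$ columns form a primitive matrix, and let $E_l$ be their span modulo a prime $l\ne p$. As $E_l$ has codimension at least two, the next column $x$ lies in $E_l$ with probability at most $(1/l+1/J)^2$. The sum of these bounds over $l\le J$ is less than $1/2$ for large $\lambda$.

For each standard basis vector $e_i$, choose a nonzero integral linear form $a_i$, with coefficients $\lambda^{O(1)}$, which vanishes on $e_i$ and on the first $k$ columns. If $x\in E_l$, then $l\mid a_i(x)$ for all $i$, and $e_i\notin E_l$ for some $i$. The integer $a_i(x)$ does not depend on $x_i$, and it is zero with probability at most $1/J$. If it is nonzero, it has $O(1)$ prime factors $l>J$, and for each of them with $e_i\notin E_l$ the condition $x\in E_l$ determines $x_i$ modulo $l$. So the primes $l>J$ contribute $O(1/J)$. Hence each step succeeds with probability at least $1/3$.
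\end{proof}

Let $\mathcal P$ be the space of positive definite $n\times n$ matrices up to scalars, so that $\mathcal S=\mathcal P/GL_n(\z)$. The metric $\delta$ comes from a $GL_n(\rr)$-invariant metric on $\mathcal P$. Put $\theta=\lambda^{-s/(s-1)}$. For a lattice $\Lambda$, let $k_\Lambda$ be the density of the image in $\mathcal S$ of the uniform probability measure on the ball of radius $\theta$ about a Gram matrix of $\Lambda$. Fix a closed cube $\Omega$ consisting of matrices of rank $n$. Let $\mathcal X$ be the set of primitive matrices in $\sqrt\lambda\,\Omega$, and let $f$ be the average of $k_{X\z^n}$ over $X\in\mathcal X$.

\begin{lem}\label{lem:L2}
We have $\lVert f\rVert_2=\lambda^{o(1)}$. Hence $\lVert T_pf-1\rVert_2\to0$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
Let $X$ be primitive with Gram matrix $T$, and put $D=\det T$. Then $\z^{n+1}$ is obtained by gluing $X\z^n$ and $\ang D$ along an anti-isometry of their cyclic discriminant groups. The number of anti-isometries is at most the number of square roots of $1$ modulo $D$, and each yields at most $|O(I_{n+1})|$ matrices $X$. So each $T$ arises from at most $\lambda^{o(1)}$ elements of $\mathcal X$.

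Suppose that two such Gram matrices $T,T'$ are within distance $2\theta$ in $\mathcal P$. Then $a=T_{11}$ and $a'=T'_{11}$ are of size $\asymp\lambda$, and $a'T_{ij}-aT'_{ij}\ll\lambda^2\theta$. Given $a$ and $a'$, there are $O(\lambda^2\theta+\gcd(a,a'))$ choices for each of the other $s-1$ pairs $(T_{ij},T'_{ij})$. Since $s\ge3$, the number of pairs $(T,T')$ is
\[
 \ll\sum_{a,a'\ll\lambda}\left(\lambda^2\theta+\gcd(a,a')\right)^{s-1}\ll\lambda^s.
\]
Now $|\mathcal X|\asymp\lambda^s$ by Lemma \ref{lem:sieve}, a ball of radius $\theta$ has volume $\asymp\lambda^{-s}$, and $\mathcal P\to\mathcal S$ has bounded fibers on compact sets. This proves the first assertion. The second follows from \eqref{eq:gap}.
\end{proof}

\begin{thm}\label{thm:generic}
For almost every lattice $\Lambda$ of rank $n\ge2$ and every $N>n$, we have $\mu_N(\Lambda)=\mu_0$.
\end{thm}

\begin{proof}
Let $A_\lambda\subset\mathcal S$ be the $\theta$-neighborhood of the set of lattices $L(X,\xi)$ with $X\in\mathcal X$ and $(X,\xi)$ suitable. Let $\mathcal U\subseteq\mathcal S$ be open, and choose a compact $\mathcal K\subseteq\mathcal U$ with $m(\mathcal K)\ge m(\mathcal U)/2$.

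For fixed $\xi$, the Gram matrix of $L(X,\xi)$ is obtained from $X^tX$ by an isometry of $\mathcal P$ independent of $X$. Hence $T_pf$ is the average of $k_{L(X,\xi)}$ over all $X\in\mathcal X$ and all $\xi$. For the same reason, $\Omega$ has a partition into subcubes, independent of $\lambda$, with the following property for large $\lambda$: if the support of $k_{L(X,\xi)}$ meets $\mathcal K$, then $k_{L(X',\xi)}$ is supported in $\mathcal U$ for every $X'\in\mathcal X$ in the same subcube as $X$.

By Lemmas \ref{lem:suitable} and \ref{lem:sieve}, the pair $(X',\xi)$ is suitable for a proportion at least $\kappa=3^{-n}\kappa_1/2$ of these $X'$. Therefore
\[
 \int_{\mathcal U\cap A_\lambda}T_pf\,dm\ \ge\ \kappa\int_{\mathcal K}T_pf\,dm,
\]
and Lemma \ref{lem:L2} gives $m(\mathcal U\cap A_\lambda)\ge\kappa\, m(\mathcal K)-o(1)$.

Let $A$ be the set of points lying in $A_\lambda$ for infinitely many integers $\lambda$. Then $m(\mathcal U\cap A)\ge\kappa\, m(\mathcal U)/2$ for every open $\mathcal U$. Taking open sets which approximate the complement of $A$, we get $m(A)=1$. The sections used to define $A_\lambda$ have height $\asymp\lambda^{n/2+\epsilon}$. So almost every lattice has exponent at least $s/((s-1)(n/2+\epsilon))$. Let $\epsilon\to0$ and apply Lemma \ref{lem:bc}.
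\end{proof}

\section{Approximation of arbitrary lattices in codimension at least three}

In codimension at least three, we can use the local-global principle of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}, which strengthens a theorem of Ellenberg and Venkatesh \cite{EV}. We need the following case. There is a constant $C_N$ such that a positive definite integral lattice of rank at most $N-3$ and minimum at least $C_N$ is primitively represented by $I_N$ over $\z$ whenever it is so over every $\z_p$.

We also use two local results of Oh and Yoon. For odd $p$, the $\z_p$-lattice $\bbH^k$ primitively represents every integral lattice of rank $k$ \cite[Lemma 3.1]{OY}. An even $\z_2$-lattice of rank $n$ is primitively represented by $\bbH^{n-1}\perp J$ if it and $J$ primitively represent a common number \cite[Lemma 6.6]{OY}.

\begin{thm}\label{thm:exact}
Every rational lattice of rank $n\ge2$ is similar to a projection of $\z^N$ if and only if $N\ge N(n)$. In that case, for every positive definite $\z$-lattice $L$ of rank $n$ and scale $\z$, the lattice $L^c$ is a section of $\z^N$ for infinitely many positive integers $c$, and the least of them is bounded in terms of $n$.
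\end{thm}

\begin{proof}
By Proposition \ref{prop:lower}, it suffices to prove the last assertion for $N=N(n)$. Note that $N\ge n+3$. For odd $p$, the lattice $I_N$ is split by $\bbH^n$ over $\z_p$, so it primitively represents $L^c$ for every positive integer $c$.

Over $\z_2$, we have $I_N\cong\bbH^{n-1}\perp J$ with $J$ odd unimodular of rank two or three. For $N=2n+1$, this holds because a unimodular lattice of rank at least five is split by $\bbH$. For $4\mid n$, it follows from $I_4\cong I_4^{-1}$. Fix a nonzero $\beta\in2\z_2$ which is primitively represented by $J$.

Let $x\in L\otimes\z_2$ be such that $Q(x)$ generates the norm. Then $x$ is primitive and $\ord Q(x)\le1$. If $c$ is a positive integer with $cQ(x)\in\beta(\z_2^\times)^2$, then $L^c$ is even and primitively represents $\beta$ over $\z_2$. Hence $L^c$ is primitively represented by $I_N$ over $\z_2$. If moreover $c\ge C_N$, then $L^c$ is a section of $\z^N$. There are infinitely many such $c$, and the least is bounded in terms of $n$.
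\end{proof}

\begin{lem}\label{lem:cyclic}
Let $G$ be a real positive definite $n\times n$ matrix and let $0<\epsilon<1$. For large $\lambda$, there is a symmetric integer matrix $T=\lambda G+O(\lambda^\epsilon)$ which is congruent to the identity modulo $8$ and has corank at most one modulo every prime.
\end{lem}

\begin{proof}
Start with $T=\lambda G+O(1)$ congruent to the identity modulo $h=8\cdot n!$. Suppose that the leading $k\times k$ block, with $k<n$, has corank at most one modulo every prime. Its determinant $D$ is nonzero and $O(\lambda^k)$, and all its prime factors exceed $n$. Add $h(j,j^2,\dots,j^k)$ to the first $k$ entries of row and column $k+1$.

For $p\nmid D$, the next leading block has corank at most one. For $p\mid D$, it is nonsingular unless the new column is orthogonal to the radical of the old block, and this excludes at most $k$ residues $j$ modulo $p$. Let $\omega$ be the number of prime factors of $D$. By inclusion and exclusion, the number of remaining $j\in[1,J]$ is at least $J(k+1)^{-\omega}-(k+1)^\omega$. So we may take $j=\lambda^{o(1)}$, and the lemma follows by induction on $k$.
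\end{proof}

\begin{thm}\label{thm:uniform}
The minimum of $\mu_N(\Lambda)$ over all lattices $\Lambda$ of rank $n\ge2$ equals $2/n$ if $n+3\le N<N(n)$, and equals $\mu_0$ if $N\ge N(n)$.
\end{thm}

\begin{proof}
Let $G$ be a Gram matrix of $\Lambda^\#$, scaled so that $G_{11}=1$, and let $T$ be given by Lemma \ref{lem:cyclic}. Over $\z_2$, it is isometric to $I_n$. For odd $p$, it splits off a unimodular lattice of rank $n-1$, whose complement in $I_{n+3}$ is split by $\bbH$. So $T$ is primitively represented by $I_{n+3}$ over every $\z_p$. Its minimum is $\gg\lambda$, so $T$ is the Gram matrix of a section of $\z^{n+3}$. This section has height $\asymp\lambda^{n/2}$ and distance $O(\lambda^{\epsilon-1})$ from $\Lambda^\#$. Hence $\mu_N(\Lambda)\ge2/n$ for all $N\ge n+3$. If $N<N(n)$, equality holds for some $\Lambda$ by Proposition \ref{prop:lower} and Lemma \ref{lem:liouville}(a).

Let $N\ge N(n)$. If $\Lambda$ is rational, then $\mu_N(\Lambda)=\infty$ by Theorem \ref{thm:exact}. Otherwise, Dirichlet's approximation theorem gives infinitely many symmetric integer matrices $T$ with coprime entries such that
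\[
 T=\lambda G+O\left(\lambda^{-1/(s-1)}\right),\qquad\lambda=T_{11}\to\infty.
\]
By Theorem \ref{thm:exact}, a bounded multiple of $T$ is the Gram matrix of a section of $\z^N$. This section has height $\asymp\lambda^{n/2}$ and distance $O(\lambda^{-s/(s-1)})$ from $\Lambda^\#$. Hence $\mu_N(\Lambda)\ge\mu_0$, and equality holds for almost every $\Lambda$ by Lemma \ref{lem:bc}.
\end{proof}

\end{document}
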